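\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem,mathtools}
\usepackage[british]{babel}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Add}{Add}
\newcommand*{\KK}{\textup{KK}}
\newcommand*{\K}{\textup{K}}
\newcommand*{\FK}{\textup{FK}}
\newcommand*{\SK}{\textup{SK}}
\newcommand*{\kk}{\mathfrak{KK}}
\newcommand*{\Boot}{\mathcal{B}}
\newcommand*{\NT}{\mathcal{NT}}
\newcommand*{\Rep}{\mathcal{R}}
\newcommand*{\Koe}{\mathfrak{K}}
\newcommand*{\Tests}{\mathfrak{C}}
\newcommand*{\C}{\mathbb{C}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\F}{\mathbb{F}}
\newcommand*{\into}{\rightarrowtail}
\newcommand*{\prto}{\twoheadrightarrow}
\newcommand*{\red}{\mathrm{red}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
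\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\title[UCT for group actions over finite spaces]{Universal coefficient
theorems for cyclic group actions on $C^*$-algebras over finite topological
spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a non-trivial cyclic group of square-free order. Filtrated
K\"ohler theory classifies $G$-actions on $C^*$-algebras over a finite
$T_0$-space~$X$ up to $\KK^G(X)$-equivalence only if $X$ is discrete. We add
finitely many secondary $\K$-theory groups. The resulting invariant is
complete on the bootstrap class, and yields a universal coefficient theorem,
exactly when $X$ is a disjoint union of accordion spaces.
\end{abstract}
\maketitle

\section{Introduction}

The Rosenberg--Schochet theorem~\cite{RS} turns a classification by
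$\KK$-theory into a classification by $\K$-theory. It has been extended in
two separate directions.

The first concerns ideals, and is motivated by Kirchberg's classification of
non-simple purely infinite $C^*$-algebras~\cite{Ki}. Meyer and
Nest~\cite{MN2} computed ideal-related $\KK$-theory over a totally ordered
finite space by means of filtrated $\K$-theory. Bentmann and
K\"ohler~\cite{BK} found all finite spaces over which this works. They are
the disjoint unions of the following spaces, called type~(A) in~\cite{BK}.

\begin{definition}
A finite $T_0$-space is an \emph{accordion space} if the Hasse diagram of its
specialisation order is a path, with arbitrary orientation of the edges.
\end{definition}

The second direction concerns symmetries. Gabe and Szab\'o~\cite{GS} classify
outer actions of finite groups on Kirchberg algebras by equivariant
$\KK$-theory. K\"ohler~\cite{Ko} computed this theory for groups of prime
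order (see also~\cite{Me}), and Meyer and Nadareishvili~\cite{MNa} recently
did so for cyclic groups of square-free order.

This article treats ideals and symmetries together. Fix a cyclic group $G$ of
square-free order $m>1$ and a finite $T_0$-space~$X$. We consider
$C^*$-algebras over~$X$ with a $G$-action that preserves the distinguished
ideals, and write $\Boot^G(X)$ for their bootstrap class. The obvious
invariant, $\FK^G$, consists of K\"ohler's groups for all subquotients,
together with all natural maps between them. It fails as soon as there is one
ideal.

\begin{theorem}\label{thm:primary}
The invariant $\FK^G$ determines the objects of $\Boot^G(X)$ up to
$\KK^G(X)$-equivalence if and only if $X$ is discrete.
\end{theorem}

What is missing is the interaction of the two structures. Compose a map from
a six-term sequence with one of K\"ohler's structure maps; an example for
$G=\Z/p$ is
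\[
\K_*\bigl(A(U)\rtimes G\bigr)\to\K_*\bigl(A(Y)\rtimes G\bigr)
\to\K_*\bigl(A(Y)\bigr)
\]
with $U$ open in~$Y$. Such a composite has a relative $\K$-theory group.
Adding these finitely many groups to $\FK^G$ gives \emph{secondary filtrated
$\K$-theory}~$\SK^G$, see Definition~\ref{def:SK}. Our main result is as
follows.

\begin{theorem}\label{thm:main}
The following statements are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $X$ is a disjoint union of accordion spaces.
\item If $A,B\in\Boot^G(X)$ and $\SK^G(A)\cong\SK^G(B)$, then $A$ and $B$ are
$\KK^G(X)$-equivalent.
\item There is a part $H$ of\/ $\SK^G$, containing $\FK^G$, such that for all
$A\in\Boot^G(X)$ and all separable~$B$ there is a short exact sequence
\[
\Ext^1_\red\bigl(H(A),H(\Sigma B)\bigr)\into\KK^G_0(X;A,B)
\prto\Hom\bigl(H(A),H(B)\bigr).
\]
\end{enumerate}
\end{theorem}

Here $\Ext^1_\red$ is computed like $\Ext^1$, but from a projective
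presentation that need only be injective on the groups belonging to~$\FK^G$
(Definition~\ref{def:reduced}). Theorem~\ref{thm:UCT} also describes the
range of~$H$. For $G=\Z/p$ and an accordion space with $n$ points, $H$
consists of $3n(n+1)$ primary and $(n+1)n(n-1)$ secondary groups. Thus $24$
groups, with the natural maps between them, classify an equivariant extension.
For $n=1$ there are no secondary groups, and we recover the universal
coefficient theorems of~\cite{Ko,MNa}.

The theorems in~\cite{BK,Ko,MN2,MNa} use invariants that are stable under
suspension and have projective resolutions of length one; see~\cite{DSS} for
a general account. Bentmann and Meyer~\cite{BM} allow resolutions of length
two, at the price of an additional obstruction class. We need no obstruction
class, and we give up stability instead: $H$ contains each secondary group in
only one of its two degrees. These degrees are chosen so that the representing
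objects $S,S'$ have torsion-free groups $\KK^G_0(X;S,\Sigma S')$ and are
maximal with this property. The idea comes from cluster-tilting
theory~\cite{BMR,GLS}, and our objects are indexed by triples in the same way
as Iyama's cluster-tilting modules for higher Auslander algebras of
type~$A$~\cite{Iy}. We use no results from that theory. The key algebraic
step, Proposition~\ref{pro:admissible}, is proved by Milnor
patching~\cite{Mi}.

Our results have three limits. They classify up to $\KK^G(X)$-equivalence;
passing to cocycle conjugacy requires an ideal-related version of~\cite{GS},
which we do not prove. They leave open whether other finite invariants work
over other spaces. And they assume membership in the bootstrap class, so they
do not settle whether all nuclear $C^*$-algebras satisfy the UCT.

\section{Group actions on \texorpdfstring{$C^*$}{C*}-algebras over finite spaces}

\subsection{Equivariant KK-theory}\label{sec:KK}
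We use the notation of~\cite{BK,MN1} for $C^*$-algebras over~$X$. All algebras
are separable, and $G$-actions leave every ideal $A(U)$ invariant. The group
$\KK^G_*(X;A,B)$ is formed from the $G$-equivariant Kasparov cycles
$(\mathcal E,F)$ with $A(U)\mathcal E\subseteq\mathcal EB(U)$ for all
open~$U$. We abbreviate
\[
[A,B]\coloneqq\KK^G_0(X;A,B).
\]

The constructions of~\cite[\S3]{MN1} are compatible with a finite group
action. They give a triangulated category $\kk^G(X)$ with countable direct
sums and $\Sigma^2\cong\mathrm{id}$, and an exterior product
$\kk(X)\times\kk^G\to\kk^G(X)$ that is exact in each variable. For a locally
closed subspace, extension and restriction are exact functors, and restriction
is left inverse to extension. Finally,
\begin{equation}\label{eq:adjoint}
[i_x\C\otimes P,A]\cong\KK^G_0\bigl(P,A(U_x)\bigr),
\end{equation}
where $U_x$ is the smallest open set containing~$x$.

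Let $\Boot^G(X)$ be the localising subcategory generated by the objects
$i_x\C\otimes C(G/G')$ for $x\in X$ and $G'\le G$. We call an object
\emph{finite} if it lies in the thick subcategory they generate.
By~\eqref{eq:adjoint}, if $S$ is finite, then $[S,-]$ takes countable values
and commutes with countable direct sums. Morphism groups between finite
objects are finitely generated.

Let $\mathcal P$ be a finite set of finite objects. Restricting $[-,A]$ to the
full subcategory on~$\mathcal P$ gives a module $F(A)$ over that category. Let
$\Add\mathcal P$ be the class of retracts of countable direct sums of objects
of~$\mathcal P$. By Yoneda's Lemma,
\begin{equation}\label{eq:yoneda}
[T,B]\cong\Hom\bigl(F(T),F(B)\bigr)\qquad\text{for }T\in\Add\mathcal P,
\end{equation}
and the modules $F(T)$ are exactly the countable projective modules.

Suppose in addition that $\mathcal P$ is closed under suspension and generates
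$\Boot^G(X)$. Then $F$ detects equivalences in $\Boot^G(X)$. If moreover
$A\in\Boot^G(X)$ and $F(A)$ has a projective resolution of length one, then
by~\cite{MN3} there are exact sequences
\begin{equation}\label{eq:abstractUCT}
\Ext^1\bigl(F(A),F(B)\bigr)\into[A,\Sigma B]\prto
\Hom\bigl(F(A),F(\Sigma B)\bigr).
\end{equation}

\subsection{K\"ohler's category}\label{sec:koehler}
Let $p$ be a prime. In $\kk^{\Z/p}$ put $P_0=\C$ and $P_1=C(\Z/p)$. Let $P_2$
complete the unit map $P_0\to P_1$ to an exact triangle, and put
$P_{e+3}=\Sigma P_e$. We arrange the indices $e\in\Z/6$ in a hexagon. Let
$\Koe_p$ be the full subcategory on these six objects. We need the following
results of K\"ohler~\cite{Ko}, with the presentation given in~\cite{Me}.

The morphism groups of $\Koe_p$ are free Abelian. Each edge $\{e,e+1\}$ of the
hexagon carries two generators, one in each direction. Going round the hexagon
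in either direction gives an exact triangle, up to signs.

Call the edge $\{e,e+1\}$ \emph{white} if $e$ is even and \emph{black} if $e$
is odd. Suspension exchanges the two colours. Let $x$ be the sum of the
generators on white edges and $y$ the sum of those on black edges. To an
edge~$v$ attach the polynomial
\[
w_v(z)=\begin{cases}
p-z^2&\text{if }v=\{0,1\}\text{ or }\{3,4\},\\
\sum_{j=0}^{p-1}(1-z^2)^j&\text{otherwise.}
\end{cases}
\]
It has constant term~$p$. The defining relations of $\Koe_p$ are
\begin{equation}\label{eq:relations}
xy=yx=0,\qquad w_v(x)+w_{v'}(y)=p\quad\text{at the vertex }e,
\end{equation}
where $v$ is the white and $v'$ the black edge at~$e$.

A $\Koe_p$-module is thus a $\Z/6$-graded Abelian group with operators $x$
and~$y$ satisfying~\eqref{eq:relations}. Elements of modules will always be
chosen homogeneous. A module is \emph{exact} if $\ker x=\operatorname{im}y$ and
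$\ker y=\operatorname{im}x$. Applying a cohomological functor to the
objects~$P_e$ gives an exact module.

Let $\Pi_e$ be the module represented by~$P_e$, with generator~$g_e$. Write
$e'$ for the white neighbour of~$e$ and $\xi_e\colon P_e\to P_{e'}$ for the
generator. The induced map $\Pi_e\to\Pi_{e'}$ sends $g_e$ to $xg_{e'}$. Its
image is $x\Pi_{e'}$. By the exact triangles, its kernel is the image of a
black generator, namely~$y\Pi_e$.

Put $\Gamma_+=\Koe_p/(y)$ and $\Gamma_-=\Koe_p/(x)$. By~\eqref{eq:relations},
each is a product of three orders of the form
\[
\begin{pmatrix}\mathcal O&\pi\mathcal O\\ \mathcal O&\mathcal O\end{pmatrix},
\qquad(\mathcal O,\pi)=(\Z,p)\text{ or }(\Z[\zeta_p],1-\zeta_p).
\]
These orders are hereditary because $\pi$ generates a maximal ideal. A
$\Gamma_\pm$-module $M$ that is free as an Abelian group is projective: it
embeds in $\Hom_\Z(\Gamma_\pm,M)$, which is a direct sum of lattices. Note
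also that $x$ divides $p$ in~$\Gamma_+$, that $y$ divides $p$ in~$\Gamma_-$,
and that $\Koe_p/(x,y)=\F_p^6$.

\subsection{Groups of square-free order}
Write $G=\prod_{p\mid m}\Z/p$, and let $P^p_e$ and $\xi^p_e$ be the objects and
morphisms above for the prime~$p$. Let $\Lambda$ be the full subcategory of
$\kk^G$ on the exterior products $\bigotimes_pP^p_{e_p}$. It is closed under
suspension. Its graded morphism groups are the tensor products of those of the
factors. Indeed, all these groups are torsion-free, so the five lemma reduces
the claim to algebras of functions on finite $G$-sets, where it is clear.

For a locally closed $Y\subseteq X$, let $\Rep_Y\in\kk(X)$ be the object
of~\cite{MN2} that represents $A\mapsto\K_0(A(Y))$. It lies in the thick
subcategory generated by the objects $i_x\C\simeq\Rep_{U_x}$. Let $R$ be any
object of this thick subcategory, let $A$ belong to the non-equivariant
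bootstrap class $\Boot(X)$, and let $E,E'\in\Lambda$. Then
\begin{equation}\label{eq:kuenneth}
\KK_*(X;R,A)\otimes\KK^G_*(E,E')\cong\KK^G_*(X;R\otimes E,A\otimes E').
\end{equation}
Both sides are homological in $R$ and~$A$ and commute with direct sums in~$A$,
so this follows from~\eqref{eq:adjoint}. In turn, \eqref{eq:kuenneth} shows
that the natural map
\begin{equation}\label{eq:represent}
[\Rep_Y\otimes E,A]\to\KK^G_0\bigl(E,A(Y)\bigr)
\end{equation}
is invertible for the generators of $\Boot^G(X)$, hence for all
$A\in\Boot^G(X)$.

For $p\mid m$ put $m_p=m/p$. Let $\mathcal D_p$ be the set of objects
$\bigotimes_{q\mid m_p}P^q_{e_q}$ with all $e_q\in\{0,1\}$, and let
$\mathfrak D_p$ be the ring acting on the groups that they represent. There
are no odd morphisms between these objects. So the full subcategory
$\Lambda_p\subseteq\Lambda$ on the objects $P^p_e\otimes D$ with
$D\in\mathcal D_p$ is $\Koe_p\otimes\mathfrak D_p$.

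\begin{lemma}\label{lem:otherprimes}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $E\in\Lambda$, the morphism $m_p1_E$ factors through a finite direct
sum of objects of~$\Lambda_p$.
\item For $\mathfrak D_p$-modules $V$ there is a natural module map
$V\to\mathfrak D_p\otimes_\Z V$ whose composite with the action is a fixed
power of~$m_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:relations}, $q$ times the identity of $P^q_2$ factors through
$P^q_1\oplus\Sigma P^q_0$. Suspensions can be moved into the factor~$P^p_e$.
This proves~(i).

After inverting~$q$, the endomorphism ring of $P^q_0\oplus P^q_1$ becomes
$M_2(\Z[1/q])\times\Z[1/q,\zeta_q]^2$, which is separable over $\Z[1/q]$. So
$\mathfrak D_p[1/m_p]$ is separable over $\Z[1/m_p]$. Multiply a separability
idempotent by a power of~$m_p$ to get
$\sum a_j\otimes b_j\in\mathfrak D_p\otimes\mathfrak D_p$. The map
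$v\mapsto\sum a_j\otimes b_jv$ proves~(ii).
\end{proof}

\section{Secondary filtrated K-theory}

Let $U$ be open in a locally closed set~$Y$, and assume that $Y$, $U$ and
$C=Y\setminus U$ are non-empty and connected. The six-term sequence of this
triple is represented by an exact triangle
$\Sigma\Rep_U\to\Rep_C\to\Rep_Y\to\Rep_U$. We call its three maps
\emph{six-term morphisms}.

\begin{definition}\label{def:SK}
A \emph{primary test object} is an object $\Rep_Y\otimes E$, where
$E\in\Lambda$ and $Y$ is non-empty, connected and locally closed. A
\emph{secondary test object} for the prime $p\mid m$ is an object
\[
\Cone(\nu\otimes\xi\otimes1_D),
\]
where $\nu$ is a six-term morphism, $\xi$ is one of the twelve generators
of~$\Koe_p$, and $D\in\mathcal D_p$. The restriction of $[-,A]$ to the primary
test objects is $\FK^G(A)$. Its restriction to all test objects is $\SK^G(A)$.
\end{definition}

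Both sets of objects are finite, and they are closed under suspension up to
isomorphism. By~\eqref{eq:represent}, $\FK^G(A)$ consists of K\"ohler's groups
of the subquotients of~$A$. The secondary groups contain no new information
away from their prime.

\begin{lemma}\label{lem:away}
If $S$ is a secondary test object for~$p$, then $p^N1_S$ factors through a
finite direct sum of primary test objects for some~$N$.
\end{lemma}

\begin{proof}
Tensoring with the UHF algebra $M_{p^\infty}$ inverts $p$ in the morphism groups
between finite objects. By~\eqref{eq:relations}, the elements
$1-w_v(x)/p$ and $1-w_{v'}(y)/p$ then become complementary idempotents. They
split $P_e\otimes M_{p^\infty}$ into a summand on which $x$ is invertible and
$y=0$, and a summand on which $y$ is invertible and $x=0$. So $\xi$ becomes
the direct sum of an isomorphism and a zero map.

Let $\nu\colon R\to R'$. It follows that $S\otimes M_{p^\infty}$ is a direct sum
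of retracts of objects $R''\otimes E\otimes M_{p^\infty}$, with $E\in\Lambda$
and $R''$ one of $\Sigma R$, $R'$ and $\Cone(\nu)$. Each of these three is some
$\Rep_Y$ up to suspension. Now clear denominators.
\end{proof}

\begin{definition}\label{def:reduced}
Let $\Tests$ be a set of test objects containing the primary ones, and let $M$
be a module over the full subcategory on~$\Tests$. A \emph{reduced
presentation} of $M$ is an exact sequence $F_1\to F_0\to M\to0$ with countable
projective modules~$F_i$, such that $F_1\to F_0$ is injective on every primary
test object. Given one, put
\[
\Ext^1_\red(M,N)\coloneqq\coker\bigl(\Hom(F_0,N)\to\Hom(F_1,N)\bigr).
\]
\end{definition}

If $F_1\to F_0$ is injective everywhere, this is the usual $\Ext^1$. For the set
$\Tests$ chosen in \S\ref{sec:positive}, we shall see that it never depends on
the presentation.

\section{Chains of modules}\label{sec:chains}

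In this section $p$ is fixed, all modules are countable, and \emph{free} means
free as an Abelian group. A \emph{chain} is a diagram
$Q=(Q_1\to\dots\to Q_n)$ of modules, and we put $Q_{n+1}=0$. For $a\le b$ let
$f_{ab}\colon Q_a\to Q_b$ be the composite. Write $I_{ab}\subseteq Q_b$ for its
image and $K_{ab}\subseteq Q_a$ for its kernel.

\subsection{Strings}
The following chains of $\Koe_p$-modules are called \emph{strings}. For
$1\le a<c\le n+1$, a \emph{constant string} has $\Pi_e$ in the positions
$a\le j<c$, with identity maps between them. For $1\le a<b<c\le n+1$, a
\emph{stepped string} has $\Pi_e$ in the positions $a\le j<b$ and $\Pi_{e'}$ in
the positions $b\le j<c$. Its map from position $b-1$ to position~$b$ is induced
by~$\xi_e$, and its other maps are identities. All remaining entries are zero.

Let $\Pi_e^{(a)}$ be the projective chain generated by $\Pi_e$ in position~$a$.
The two kinds of string have the projective resolutions
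\begin{equation}\label{eq:resolutions}
\Pi_e^{(c)}\into\Pi_e^{(a)},\qquad
\Pi_e^{(b)}\oplus\Pi_{e'}^{(c)}\into\Pi_e^{(a)}\oplus\Pi_{e'}^{(b)}.
\end{equation}
The relations in the second case are $f_{ab}g_e=xg_{e'}$ and
$f_{bc}g_{e'}=0$. Summed over~$e$, the groups $\Ext^1(\text{string},Q)$ are
therefore $Q_c/I_{ac}$ and
\[
E_{abc}(Q)\coloneqq\coker\bigl(Q_a\oplus Q_b\to Q_b\oplus Q_c,\quad
(u,v)\mapsto(f_{ab}u-xv,\ f_{bc}v)\bigr).
\]
Projection to $Q_c$ gives an extension
\begin{equation}\label{eq:Eabc}
Q_b/(I_{ab}+xK_{bc})\into E_{abc}(Q)\prto Q_c/I_{bc}.
\end{equation}

\begin{definition}
A chain $Q$ of exact $\Koe_p$-modules is \emph{admissible} if the groups $Q_b$,
$Q_b/I_{ab}$ and $Q_b/(I_{ab}+xK_{bc})$ are free for all indices $a<b<c$ for
which they are defined.
\end{definition}

By~\eqref{eq:Eabc}, this says that the $Q_b$ are free and that $\Ext^1(T,Q)$ is
free for every string~$T$.

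\begin{proposition}\label{pro:admissible}
A chain is admissible if and only if it is a direct summand of a countable
direct sum of strings.
\end{proposition}

\subsection{Chains over the hereditary quotients}
Applying $M\mapsto M/yM$ to the two kinds of string gives chains of
$\Gamma_+$-modules, which we call \emph{intervals} and \emph{stepped
intervals}. We call them \emph{long} if $c=n+1$. Intervals over $\Gamma_-$ are
obtained from constant strings in the same way.

A map from an interval to a chain~$Y$ is an element of~$K_{ac}$. A map from a
stepped interval is a pair $(u,v)\in Y_a\times K_{bc}$ with $f_{ab}u=xv$. Below,
``a summand of'' a class of chains means a direct summand of a countable direct
sum of chains in that class.

\begin{lemma}\label{lem:black}
Let $Y$ be a chain of $\Gamma_-$-modules such that all $Y_b$ and $Y_b/I_{ab}$
are free. Then $Y$ is a summand of intervals.
\end{lemma}

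\begin{proof}
The chain $I_{1n}\subseteq\dots\subseteq I_{nn}=Y_n$ has free, hence projective,
successive quotients. So it is a projective chain and a summand of long
intervals. The surjection from $Y$ onto it splits. The kernel vanishes in
position~$n$, and it satisfies the hypotheses because it is a direct summand.
Now use induction on~$n$.
\end{proof}

\begin{lemma}\label{lem:white}
Let $Y$ be a chain of free $\Gamma_+$-modules, and let $J_{ab}/I_{ab}$ be the
torsion subgroup of $Y_b/I_{ab}$. Assume for $a<b\le c\le n$ that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $xJ_{ab}\subseteq I_{ab}$;
\item $Y_b/(J_{ab}+K_{bc})$ is free.
\end{enumerate}
Then $Y$ is a summand of intervals and stepped intervals.
\end{lemma}

\begin{proof}
We first treat two special cases.

\emph{Step 1.} Let $V$ be a projective module. Suppose that $Y_b=0$ for $b<a$
and that $xV\subseteq Y_a\subseteq\dots\subseteq Y_n=V$. We show that $Y$ is a
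summand of long intervals and long stepped intervals starting at~$a$.

Choose an $\F_p$-basis of $V/xV$ adapted to the flag $Y_b/xV$, and lift it
to~$V$. This defines a map $\rho\colon F\to V$ from a direct sum of representable
modules, and $\rho$ is invertible modulo~$x$. As $V$ is projective, the inverse
lifts to $\sigma\colon V\to F$. Put $F_b=\rho^{-1}(Y_b)$ for $b\ge a$ and $F_b=0$
for $b<a$. Each basis vector contributes a long interval or a long stepped
interval to this chain, and $\rho$ and $\sigma$ are maps of chains. The map
$1-\rho\sigma$ sends $V$ into $xV\subseteq Y_a$. So it factors through the chain
with entry $V$ in all positions $b\ge a$, which is a summand of long intervals.
Since $1=\rho\sigma+(1-\rho\sigma)$, the claim follows.

\emph{Step 2.} Suppose that $Y_1\subseteq\dots\subseteq Y_n$. We show that $Y$
is a summand of long intervals and long stepped intervals.

Put $J_a=J_{an}$ and $J_0=0$, and filter $Y$ by the subchains $(Y_b\cap J_a)_b$.
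By~(b) with $b=c=n$, the module $V_a=J_a/J_{a-1}$ is free, hence projective.
By~(a), the $a$th subquotient of the filtration is a chain as in Step~1 with
$V=V_a$.

Every map to this subquotient from a long interval or long stepped interval
starting at~$a$ lifts to $(Y_b\cap J_a)_b$. This is clear for an interval. For a
stepped interval, lift the element $v$ to $v_0\in Y_b\cap J_a$. Then
$xv_0\in Y_a$ by~(a), so $(xv_0,v_0)$ is a lift. Together with Step~1, this shows
that the filtration splits.

\emph{Step 3.} In general, Step~2 applies to the quotient $Y''=(I_{bn})_b$
of~$Y$. Maps from long intervals to $Y''$ lift to~$Y$. A map from a long stepped
interval is given by an element $v\in I_{bn}$ with $xv\in I_{an}$. Choose
$v_0\in Y_b$ over~$v$. Then $xv_0$, and hence $pv_0$, lies in $I_{ab}+K_{bn}$.
By~(b) we have $v_0\in J_{ab}+K_{bn}$, so we may choose $v_0\in J_{ab}$. By~(a),
$xv_0=f_{ab}u$ for some $u\in Y_a$, and $(u,v_0)$ is a lift.

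Therefore $Y\to Y''$ splits. The kernel vanishes in position~$n$ and inherits
the hypotheses, so we conclude by induction on~$n$.
\end{proof}

\subsection{Proof of Proposition~\ref{pro:admissible}}
Let $Q$ be a string with $Q_b=\Pi\neq0$. By \S\ref{sec:koehler},
\[
I_{ab}\in\{0,x\Pi,\Pi\},\qquad K_{bc}\in\{0,y\Pi,\Pi\}.
\]
So $I_{ab}$ and $I_{ab}+xK_{bc}$ are among $0$, $x\Pi$ and~$\Pi$. Since
$\Pi/x\Pi\cong y\Pi$ is free, $Q$ is admissible. Admissibility passes to
countable direct sums and to direct summands.

Conversely, let $Q$ be admissible. Put
\[
Q^+=Q/yQ,\qquad Q^-=Q/xQ,\qquad \bar Q=Q/(xQ+yQ).
\]
By exactness, $x$ maps $Q^+$ bijectively onto $xQ$, and $y$ maps $Q^-$
bijectively onto~$yQ$. So $Q^\pm$ have free entries. An element of $xQ\cap yQ$
is killed by $x$ and~$y$, hence by~$p$, and therefore vanishes. Thus
\begin{equation}\label{eq:milnor}
Q=Q^+\times_{\bar Q}Q^-.
\end{equation}
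Superscripts $\pm$ and bars will also mark the maps, images and kernels in
these three chains.

\emph{The black part.} The group $Q^-_b/I^-_{ab}=Q_b/(I_{ab}+xK_{b,n+1})$ is
free. By Lemma~\ref{lem:black}, $Q^-$ is a summand of intervals. In particular,
\begin{equation}\label{eq:kernels}
K^-_{ab}\to\bar K_{ab}\quad\text{is surjective for all }a<b.
\end{equation}
A map out of an interval is an element of such a kernel. Hence, for admissible
chains $Q$ and~$T$, every map $\bar Q\to\bar T$ lifts to a map $Q^-\to T^-$.
By~\eqref{eq:milnor}, every map $Q^+\to T^+$ is then induced by a map $Q\to T$.

\emph{The white part.} We check the hypotheses of Lemma~\ref{lem:white} for
$Y=Q^+$. Put $J=\{v\in Y_b\mid xv\in I^+_{ab}\}$. In terms
of~\eqref{eq:milnor}, the submodule $xQ_b$ consists of the pairs $(xv,0)$ with
$v\in Y_b$.

Such a pair lies in $I_{ab}$ if and only if $v\in J$. One direction is clear.
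For the other, let $xv=f^+_{ab}u^+$. The class of $u^+$ in $\bar Q_a$ lies in
$\bar K_{ab}$, so it lifts to some $u^-\in K^-_{ab}$ by~\eqref{eq:kernels}. Then
$(u^+,u^-)\in Q_a$ is mapped to $(xv,0)$.

Thus $x$ embeds $Y_b/J$ in the free group $Q_b/I_{ab}$. As $J/I^+_{ab}$ is
killed by~$x$, it follows that $J=J_{ab}$ and that (a) holds. Next,
$K_{bc}\to K^+_{bc}$ is surjective, again by~\eqref{eq:kernels}. So
$(I_{ab}+xK_{bc})\cap xQ_b$ consists of the pairs $(xv,0)$ with
$v\in J+K^+_{bc}$. Hence $x$ embeds $Y_b/(J+K^+_{bc})$ in the free group
$Q_b/(I_{ab}+xK_{bc})$. This proves~(b).

\emph{Patching.} By Lemma~\ref{lem:white}, $Q^+$ is a retract of $T^+$ for a
countable direct sum $T$ of strings. Lift the two maps to $i\colon Q\to T$ and
$r\colon T\to Q$, and put $d=1-ri$. Then $d^+=0$, so $d^-$ takes values
in~$yQ^-$.

Choose a countable direct sum $T_1$ of constant strings and maps
$j\colon Q^-\to T_1^-$ and $k\colon T_1^-\to Q^-$ with $kj=1$. The maps $jd^-$
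and $d^-k$ vanish modulo~$y$. By~\eqref{eq:milnor}, the pairs $(0,jd^-)$ and
$(0,d^-k)$ therefore define maps $Q\to T_1\to Q$. Their composite is~$d^2$. Now
\[
1=(1+d)\,ri+d^2
\]
factors the identity of $Q$ through $T\oplus T_1$.\qed

\section{Positive results}\label{sec:positive}

Throughout this section, $X$ is an accordion space with $n$ points.

\subsection{A linear chain of generators}
Let $O_n$ be the totally ordered space with $n$ points, and let $\NT^*$ denote
the category of natural transformations of filtrated $\K$-theory on connected,
non-empty, locally closed subsets. Bentmann and K\"ohler construct an ungraded
isomorphism $\NT^*(X)\cong\NT^*(O_n)$. It carries six-term sequences to
six-term sequences, up to rotation and signs, and every morphism group is
either zero or infinite cyclic in a single degree~\cite[\S\S5--6]{BK}. (For
equivalences between such categories by reflection functors, see~\cite{Ha}.)

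Transport the chain of non-empty open subsets of $O_n$ to~$X$, and suspend the
representing objects where necessary. We obtain a diagram
\[
R_1\leftarrow R_2\leftarrow\dots\leftarrow R_n\qquad\text{in }\kk(X).
\]
Put $R_{n+1}=0$ and $R_{ac}=\Cone(R_c\to R_a)$. The following statements hold in
$O_n$, and hence in~$X$.
\begin{itemize}
\item $\KK_*(X;R_j,R_i)$ vanishes for $j<i$. For $j\ge i$ it is infinite cyclic,
generated by the composite in the diagram.
\item Up to suspension, the objects $R_{ac}$ are exactly the objects $\Rep_Y$
with $Y$ non-empty, connected and locally closed.
\item For $a<b<c$, the composite
$\delta_{abc}\colon\Sigma^{-1}R_{ab}\to R_b\to R_{bc}$ is a six-term morphism, up
to sign and suspension.
\end{itemize}

\begin{definition}\label{def:H}
Let $\Tests$ consist of the objects
\[
S_{ac}(E)=R_{ac}\otimes E,\qquad
S_{abc}(p,e,D)=\Cone(\delta_{abc}\otimes\xi^p_e\otimes1_D),
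\]
for $E\in\Lambda$, $p\mid m$, $e\in\Z/6$ and $D\in\mathcal D_p$. Let $H(A)$ be
the restriction of $[-,A]$ to~$\Tests$.
\end{definition}

The objects $S_{ac}(E)$ are the primary test objects, and the others are
secondary test objects. Only white generators occur, so the secondary part of
$\Tests$ is not closed under suspension.

As an auxiliary invariant, let $Q(A)$ be the restriction of $[-,A]$ to the
objects $R_j\otimes E$. These generate $\Boot^G(X)$, so~\eqref{eq:abstractUCT}
applies to~$Q$. By~\eqref{eq:kuenneth}, $Q(A)$ is a chain of $\Lambda$-modules.
Let $Q^p(A)$ be its restriction to $\Lambda_p=\Koe_p\otimes\mathfrak D_p$. If we
forget the action of~$\mathfrak D_p$, then $Q^p(A)$ is a chain of exact
$\Koe_p$-modules.

The chain $Q(S_{ac}(E))$ has the module represented by $E$ in the positions
$a\le j<c$. The chain $Q(S_{abc}(p,e,D))$ has the modules represented by
$P_e^p\otimes D$ and $P^p_{e'}\otimes D$ in the positions $a\le j<b$ and
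$b\le j<c$, respectively. They are joined by $\pm\xi_e^p\otimes1_D$. To see
this, note that $\delta_{abc}\otimes\xi^p_e\otimes 1_D$ factors through
$R_b\otimes P_e^p\otimes D$, and complete the factorisation to a morphism from
the triangle of $R_b\otimes P^p_e\otimes D\to R_a\otimes P^p_e\otimes D$.

So for $S\in\Tests$, the chain $Q(S)$ has free entries and a projective
resolution of the form~\eqref{eq:resolutions}. This gives exact sequences
\begin{equation}\label{eq:testUCT}
\Ext^1\bigl(Q(S),Q(L)\bigr)\into[S,\Sigma L]\prto
\Hom\bigl(Q(S),Q(\Sigma L)\bigr).
\end{equation}

Call $S\in\Tests$ \emph{$p$-adapted} if it is of the form
$S_{ac}(P^p_e\otimes D)$ or $S_{abc}(p,e,D)$. Then $Q^p(S)$ is the tensor product
of a string with the $\mathfrak D_p$-module represented by~$D$. Summed over $e$
and~$D$, the $\Ext$-groups in~\eqref{eq:testUCT} for $p$-adapted~$S$ are the
groups $Q_c/I_{ac}$ and $E_{abc}$ of the chain $Q^p(L)$.

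\subsection{Rigidity and maximality}

\begin{lemma}\label{lem:rigid}
For $S\in\Tests$ and $T\in\Add\Tests$, the group $[S,\Sigma T]$ is free Abelian.
\end{lemma}

\begin{proof}
We may assume $T\in\Tests$. The group is then finitely generated, so it suffices
to exclude $\ell$-torsion for each prime~$\ell$. Choose $p\mid m$, taking
$p=\ell$ if $\ell\mid m$. By Lemmas~\ref{lem:otherprimes}(i) and~\ref{lem:away},
the identity of each object of~$\Tests$, multiplied by a suitable integer prime
to~$\ell$, factors through a finite direct sum of $p$-adapted objects. So we may
assume that $S$ and $T$ are $p$-adapted.

Now $Q^p(T)$ is a direct sum of strings, hence admissible. Thus the $\Ext$-group
in~\eqref{eq:testUCT} is free. The $\Hom$-group is free as well, because $Q(S)$
is finitely generated and $Q(\Sigma T)$ has free entries.
\end{proof}

\begin{lemma}\label{lem:maximal}
Let $L\in\Boot^G(X)$. If $[S,\Sigma L]$ is free Abelian for all $S\in\Tests$,
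then $L\in\Add\Tests$.
\end{lemma}

\begin{proof}
The objects $R_j\otimes E$ belong to $\Tests$ and are closed under suspension. So
$Q(L)$ has free entries. Fix $p\mid m$. By~\eqref{eq:testUCT}, $Q^p(L)$ is
admissible as a chain of $\Koe_p$-modules. By Proposition~\ref{pro:admissible} it
is a summand of strings.

Consequently $\mathfrak D_p\otimes_\Z Q^p(L)$ is a direct summand of $Q^p(T_p)$,
for a countable direct sum $T_p$ of $p$-adapted objects. By
Lemma~\ref{lem:otherprimes}(ii), there are $\Lambda_p$-linear maps
\[
Q^p(L)\to Q^p(T_p)\to Q^p(L)
\]
whose composite is a power of~$m_p$.

By Lemma~\ref{lem:otherprimes}(i), a map between the restrictions to $\Lambda_p$
of two torsion-free $\Lambda$-modules has a unique extension to~$\Lambda$ after
inverting~$m_p$, and $m_p$ times this extension is integral. So a power of $m_p$
on $Q(L)$ factors through $Q(T_p)$. The numbers $m_p$ have no common prime
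factor. Hence $Q(L)$ is a retract of $Q(T)$ for $T=\bigoplus_pT_p$.

In particular, $Q(L)$ has a projective resolution of length one.
By~\eqref{eq:abstractUCT}, both maps of the retraction lift to morphisms
$L\to T\to L$. Their composite induces the identity on $Q(L)$, so it is
invertible.
\end{proof}

\subsection{The universal coefficient theorem}

\begin{theorem}\label{thm:UCT}
Let $X$ be an accordion space, and let $H$ be as in Definition~\textup{\ref{def:H}}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item A module is isomorphic to $H(A)$ for some $A\in\Boot^G(X)$ if and only if
it has a reduced presentation.
\item For $A\in\Boot^G(X)$ and any $B\in\kk^G(X)$, every reduced presentation of
$H(A)$ yields an exact sequence
\[
\Ext^1_\red\bigl(H(A),H(\Sigma B)\bigr)\into[A,B]\prto
\Hom\bigl(H(A),H(B)\bigr).
\]
\item For $A,B\in\Boot^G(X)$, every isomorphism $H(A)\cong H(B)$ lifts to a
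$\KK^G(X)$-equivalence.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $A\in\Boot^G(X)$. Choose a countable direct sum $T_0$ of objects of $\Tests$
and a morphism $T_0\to A$ that is surjective on~$H$. Complete it to an exact
triangle
\begin{equation}\label{eq:presentation}
T_1\to T_0\to A\to\Sigma T_1.
\end{equation}
For $S\in\Tests$, the map $[S,\Sigma T_1]\to[S,\Sigma T_0]$ is injective. By
Lemma~\ref{lem:rigid}, the group $[S,\Sigma T_1]$ is therefore free. So
$T_1\in\Add\Tests$ by Lemma~\ref{lem:maximal}. The primary test objects are
closed under suspension, so $H(T_1)\to H(T_0)$ is injective on them. Thus
\eqref{eq:presentation} induces a reduced presentation of~$H(A)$.

Conversely, let a module $M$ have a reduced presentation. By~\eqref{eq:yoneda},
it is induced by a morphism $T_1\to T_0$ in $\Add\Tests$. Let $A'$ be its cone,
with connecting morphism $\partial\colon A'\to\Sigma T_1$. Then $H(\partial)$
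vanishes on the primary test objects. By Lemma~\ref{lem:away}, $H(\partial)$ is
killed by a power of~$m$. Its target is torsion-free by Lemma~\ref{lem:rigid}.
Hence $H(\partial)=0$ and $H(A')\cong M$. This proves~(i).

If $M=H(A)$, then \eqref{eq:yoneda} also gives a morphism $T_0\to A$ that vanishes
on~$T_1$. It factors through a morphism $A'\to A$, which is invertible on~$H$ and
hence an equivalence. So every reduced presentation of $H(A)$ comes from a
triangle~\eqref{eq:presentation}. Apply $[-,B]$ to this triangle.
By~\eqref{eq:yoneda}, the kernel of $[T_0,B]\to[T_1,B]$ is $\Hom(H(A),H(B))$, and
the cokernel of $[\Sigma T_0,B]\to[\Sigma T_1,B]$ is
$\Ext^1_\red(H(A),H(\Sigma B))$. This proves~(ii). It also identifies
$\Ext^1_\red$ with the kernel of $H$ on $[A,B]$, which is natural in $A$ and~$B$
and independent of the presentation.

Finally, an isomorphism of modules lifts by~(ii). The lift is invertible on all
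primary test objects, so it is an equivalence.
\end{proof}

\section{Counterexamples}

\subsection{The primary invariant}

\begin{proposition}\label{pro:primaryfails}
If $X$ is not discrete, then $\Boot^G(X)$ contains two inequivalent finite
objects with isomorphic~$\FK^G$.
\end{proposition}

\begin{proof}
First let $X=O_2$, and fix $p\mid m$. Put $S'=S_{123}(p,0,\C)$. Since suspension
exchanges the colours, $Q^p(\Sigma S')$ is a finite, non-zero direct sum of chains
$\Pi\to\Pi'$ with image~$y\Pi'$. For each of them,
\[
E_{123}=\Pi'/(y\Pi'+x\Pi')\cong\F_p.
\]
By~\eqref{eq:testUCT} with $L=\Sigma S'$, there are an object
$S=S_{123}(p,e,D)$ and a morphism $\psi\colon S\to S'$ of order~$p$. The modules
$\FK^G(S)$ and $\FK^G(S')$ are torsion-free by Lemma~\ref{lem:rigid}.

For general~$X$, an edge of the Hasse diagram is a locally closed copy of~$O_2$.
Extend $S$, $S'$ and $\psi$ to~$X$. The extension functor is faithful, so $\psi$
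still has order~$p$. By~\eqref{eq:represent}, $\FK^G(S)$ and $\FK^G(S')$ remain
torsion-free. In particular, $\FK^G(\psi)=0$.

The group $[S,S']$ is finitely generated, so $\psi$ is not divisible by $p^k$ for
some~$k$. Form exact triangles
\[
W\xrightarrow{\phi}S\xrightarrow{p^k}S\to\Sigma W,\qquad
W\xrightarrow{\psi\phi}S'\xrightarrow{\iota}A\to\Sigma W.
\]
Then $\psi\phi\ne0$, and $\FK^G(\Sigma W)=\FK^G(S)/p^k\FK^G(S)$. The pair
$(1_W,\psi)$ extends to a morphism of triangles. Its third component
$h\colon S\to A$ satisfies $p^kh=\iota\psi$. So $\FK^G(h)$ descends to
$\FK^G(\Sigma W)$ and splits the extension
\[
\FK^G(S')\into\FK^G(A)\prto\FK^G(\Sigma W).
\]
Thus $A$ and $B=S'\oplus\Sigma W$ have isomorphic~$\FK^G$.

The functor $[W,-]$ takes finite values on finite objects. In the exact sequence
$[W,W]\to[W,S']\to[W,A]\to[W,\Sigma W]$, the first map is non-zero. Hence $[W,A]$
has fewer elements than $[W,B]$, and $A$ is not equivalent to~$B$.
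\end{proof}

\subsection{The secondary invariant}

\begin{proposition}\label{pro:secondaryfails}
If $X$ is not a disjoint union of accordion spaces, then $\Boot^G(X)$ contains two
inequivalent objects with isomorphic~$\SK^G$.
\end{proposition}

\begin{proof}
We make the counterexamples of~\cite{BK} uniquely $m$-divisible. By
\cite[\S8]{BK}, some locally closed subspace of $X$ retracts onto one of the spaces
$X_0$ considered in~\cite[\S7]{BK}. Let $\mathfrak I$ be the ideal of morphisms in
$\kk(X_0)$ that vanish on filtrated $\K$-theory.

For each $k\ge2$, the construction in~\cite[\S7]{BK} gives an object
$A_k=A\otimes\mathcal O_{k+1}$ that is not $\mathfrak I^2$-projective. Here $A$ is
the cone of a morphism between finite direct sums of objects~$\Rep_Y$. It also gives
objects $B,B'\in\Boot(X_0)$ with isomorphic filtrated $\K$-theory, such that $B$ is
$\mathfrak I^2$-projective and $A_k$ is a direct summand of~$B'$.

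Choose $k$ prime to~$m$, and put $Z=M_{m^\infty}$. Then $A_k\otimes Z\simeq A_k$. If
$B\otimes Z$ and $B'\otimes Z$ were equivalent, $A_k$ would be a retract of
$B\otimes Z$. This object is a homotopy colimit of copies of~$B$, and
$\KK(X_0;A_k,-)$ commutes with countable direct sums. So $A_k$ would be a retract
of~$B$, which is impossible.

Push $B\otimes Z$ and $B'\otimes Z$ forward to~$X$. This functor has a left inverse
and preserves isomorphisms of filtrated $\K$-theory~\cite[\S4]{BK}. We get
inequivalent objects of $\Boot(X)$ whose filtrated $\K$-theories are isomorphic and
uniquely $m$-divisible.

Give them the trivial action. They remain inequivalent, as one sees by forgetting
the action. By~\eqref{eq:kuenneth}, they have isomorphic~$\FK^G$. By
Lemma~\ref{lem:away}, their modules $\SK^G$ are uniquely $m$-divisible, and every
secondary test object becomes a retract of a finite direct sum of primary ones once
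$m$ is inverted. So the isomorphism extends to~$\SK^G$.
\end{proof}

\section{The complete description}

The category $\kk^G(X)$, its bootstrap class and both invariants decompose as
products over the connected components of~$X$.

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}}]
For (i)$\Longrightarrow$(iii), apply Theorem~\ref{thm:UCT} to each component. Assume
(iii), and let $\SK^G(A)\cong\SK^G(B)$ with $A,B\in\Boot^G(X)$. The induced
isomorphism $H(A)\cong H(B)$ lifts to a morphism $A\to B$. This morphism is invertible
on $\FK^G$, so it is an equivalence. This proves (iii)$\Longrightarrow$(ii). The
implication (ii)$\Longrightarrow$(i) is Proposition~\ref{pro:secondaryfails}.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:primary}}]
If $X$ is discrete, there are no secondary test objects, so Theorem~\ref{thm:main}
shows that $\FK^G=\SK^G$ is complete. Otherwise, apply
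Proposition~\ref{pro:primaryfails}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK} R.~Bentmann and M.~K\"ohler, \emph{Universal coefficient theorems for
$C^*$-algebras over finite topological spaces}, arXiv:1101.5702.

\bibitem{BM} R.~Bentmann and R.~Meyer, \emph{A more general method to classify up to
equivariant KK-equivalence}, Doc. Math. \textbf{22} (2017).

\bibitem{BMR} A.~B. Buan, R.~Marsh and I.~Reiten, \emph{Cluster-tilted algebras},
Trans. Amer. Math. Soc. \textbf{359} (2007).

\bibitem{DSS} I.~Dell'Ambrogio, G.~Stevenson and J.~\v{S}\v{t}ov\'{\i}\v{c}ek,
\emph{Gorenstein homological algebra and universal coefficient theorems}, Math.~Z.
\textbf{287} (2017).

\bibitem{GS} J.~Gabe and G.~Szab\'o, \emph{The dynamical Kirchberg--Phillips theorem},
Acta Math. \textbf{232} (2024).

\bibitem{GLS} C.~Gei\ss, B.~Leclerc and J.~Schr\"oer, \emph{Rigid modules over
preprojective algebras}, Invent. Math. \textbf{165} (2006).

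\bibitem{Ha} N.~Hashimoto, \emph{Equivalence of categories of bivariant K-theory for
$C^*$-algebras over topological spaces via reflection functors}, arXiv:2608.22317.

\bibitem{Iy} O.~Iyama, \emph{Cluster tilting for higher Auslander algebras}, Adv. Math.
\textbf{226} (2011).

\bibitem{Ki} E.~Kirchberg, \emph{Das nicht-kommutative Michael-Auswahlprinzip und die
Klassifikation nicht-einfacher Algebren}, $C^*$-algebras (M\"unster, 1999), Springer,
2000.

\bibitem{Ko} M.~K\"ohler, \emph{Universal coefficient theorems in equivariant
KK-theory}, Ph.D. thesis, Universit\"at G\"ottingen, 2010.

\bibitem{Me} R.~Meyer, \emph{On the classification of group actions on $C^*$-algebras
up to equivariant KK-equivalence}, Ann. K-Theory \textbf{6} (2021).

\bibitem{MNa} R.~Meyer and G.~Nadareishvili, \emph{A universal coefficient theorem for
actions of finite cyclic groups of squarefree order on $C^*$-algebras},
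arXiv:2604.12529.

\bibitem{MN1} R.~Meyer and R.~Nest, \emph{$C^*$-algebras over topological spaces: the
bootstrap class}, M\"unster J. Math. \textbf{2} (2009).

\bibitem{MN3} R.~Meyer and R.~Nest, \emph{Homological algebra in bivariant K-theory and
other triangulated categories.~I}, Triangulated categories, London Math. Soc. Lecture
Note Ser. 375, 2010.

\bibitem{MN2} R.~Meyer and R.~Nest, \emph{$C^*$-algebras over topological spaces:
filtrated K-theory}, Canad. J. Math. \textbf{64} (2012).

\bibitem{Mi} J.~Milnor, \emph{Introduction to algebraic K-theory}, Ann. of Math. Stud.
72, Princeton University Press, 1971.

\bibitem{RS} J.~Rosenberg and C.~Schochet, \emph{The K\"unneth theorem and the universal
coefficient theorem for Kasparov's generalized K-functor}, Duke Math.~J. \textbf{55}
(1987).

\end{thebibliography}
\end{document}
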